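\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb,mathtools}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ur}{{\mathrm{ur}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
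\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Existence of Levi Factors]{Existence of Levi Factors: Descent and Parahoric Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle two existence problems for Levi factors in positive characteristic.
The conjugacy classes of Levi factors of a connected linear algebraic group can be the rational points of any affine scheme of finite type, so existence does not descend along separable field extensions.
The special fibre of a parahoric group scheme with perfect residue field has a Levi factor if and only if it avoids certain explicit wildly ramified families in characteristics $2$ and $3$.
\end{abstract}

\maketitle

Let $P$ be a linear algebraic group over a field $k$, with unipotent radical $R$ defined and split over $k$. A {\em Levi factor} of $P$ is a closed subgroup that maps isomorphically onto the reductive quotient $M=P/R$. Levi factors always exist in characteristic zero but may be absent in characteristic $p$. Does the special fibre of a parahoric group scheme always have one? If a connected group acquires a Levi factor over a finite separable extension of $k$, must it have one over $k$? We show that both answers are negative, and we find all the exceptions in the first question.

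The first question goes back to Tits, whose survey \cite[\S3.5]{Tits} states the existence of these Levi factors without proof. McNinch proved it when the generic fibre splits over an unramified extension \cite{M10}. Following a suggestion of Prasad, he also proved existence over the algebraic closure of $k$ when the generic fibre splits over a tamely ramified extension \cite{M14}. To our knowledge, the wild case has remained open, and so has existence over $k$ in the tame case.

The second question is the subject of \cite{M13,M25}, where McNinch gives cohomological conditions sufficient for descent. The examples of failure given there are disconnected. Harbater, Hartmann and McNinch have recently used descent as the hypothesis of a local-global principle for Levi factors \cite{HHM}.

Our method comes from the work of Rumynin and Westaway \cite{RW} on a different problem, the integration of modules from a Lie algebra to its algebraic group. They start with a map that is a homomorphism modulo a soluble group, which they call a morph, and correct it one abelian layer at a time. Each layer contributes an obstruction in $H^2$. When it vanishes, the process branches over $H^1$, and the later obstructions depend on the branch. A single step of this process is classical, and McNinch has applied it to Levi factors. We compute the obstruction as a function of the branch.

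In Chapter~\ref{c1} this function is an arbitrary system of quadratic polynomials. (That such obstructions are quadratic is familiar from the work of Zarhin \cite{Zar}.) The main result of the chapter is Theorem~\ref{universal}. For every affine $k$-scheme $X$ of finite type, it provides a connected group whose Levi factors over any extension $k'$ are classified up to conjugacy by $X(k')$. Thus descent fails for every non-trivial finite extension of every field of characteristic $p$ (Corollary~\ref{no_descent}).

In Chapter~\ref{c2} we turn to a parahoric group scheme over a henselian discretely valued field $K$ with perfect residue field. Here the branches are the lifts of the simple root groups of $M$, and the obstructions are traces in quadratic and cubic extensions. We compute them in Sections~\ref{s2.1}--\ref{s2.3}. In Section~\ref{s2.4} a theorem of Steinberg shows that there are no other obstructions. Section~\ref{s2.5} supplies the descent argument which, in view of Chapter~\ref{c1}, cannot be omitted.

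The main result of the paper is Theorem~\ref{main}. The special fibre has no Levi factor precisely when some simple factor of the group over $K^\ur$ satisfies two conditions: the roots of $M$ in that factor form a non-closed subsystem, and the logarithmic different of its defining quadratic or cubic extension has valuation strictly between $0$ and $1$. The smallest example is the group $\SU_3$ of the extension $\bQ_2(\sqrt{-1})/\bQ_2$. There are no examples in residue characteristic $p\geq 5$.

\section{Levi factors for algebraic groups}
\label{c1}
Throughout this chapter $k$ is an arbitrary field of characteristic $p>0$. Algebraic groups are smooth and affine. Their cohomology is computed with algebraic cochains, so it commutes with field extensions. We identify the Levi factors of $P$ with the homomorphic sections of $P\to M$.

\subsection{Obstructions}
\label{s1.1}
Let $Z$ be a vector group, normal in an algebraic group $P$, such that $P\to P/Z$ has a section as a map of varieties. Let $\theta:M\to P/Z$ be a homomorphism through which $M$ acts linearly on $Z$. Lift $\theta$ to a map of varieties $f:M\to P$ and put
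$$f^\sharp(g,h)\coloneqq f(g)f(h)f(gh)^{-1}\in Z .$$
The following standard lemma is one step of the process in \cite{RW}, whose notation we borrow.

\begin{lemma}\label{step}
The map $f^\sharp$ is a cocycle, and its class $\Obs(\theta)\in H^2(M,Z)$ does not depend on $f$. This class vanishes if and only if $\theta$ lifts to a homomorphism $M\to P$. In that case the $Z(k)$-conjugacy classes of such lifts form a torsor under $H^1(M,Z)$.
\end{lemma}
\begin{proof}
The cocycle condition is the associativity of $f(g)f(h)f(l)$. Every other lift of $\theta$ is $\alpha f$ for a cochain $\alpha:M\to Z$, and $(\alpha f)^\sharp=f^\sharp+d\alpha$. Conjugation by $z\in Z(k)$ corresponds to $\alpha=-dz$. All the statements follow.
\end{proof}

\subsection{A cup square}
\label{s1.2}
We need a one-dimensional space of branches on which the cup square is non-zero.

\begin{lemma}\label{square}
Let $M$ be a non-trivial split semisimple group over $k$. There exist finite-dimensional $M$-modules $V$ and $Z\supseteq V\otimes V$ and a cocycle $\gamma:M\to V$ such that
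\begin{enumerate}
\item $[\gamma]$ is a basis of $H^1(M,V)$,
\item the cocycle $(\gamma\cup\gamma)(g,h)=\gamma(g)\otimes g\gamma(h)$ has non-zero class in $H^2(M,Z)$,
\item $H^1(M,Z)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\St$ be the first Steinberg module of the simply connected cover of $M$. It is absolutely simple and self-dual, it has a good filtration, and $p$ divides its dimension \cite[II.3.18]{Jan}. The kernel of the cover is diagonalisable and acts trivially on $W\coloneqq\End_k(\St)$. Hence $W$ is an $M$-module, and cohomology may be computed on the cover. Modules with good filtrations have no higher cohomology and are closed under tensor products \cite[II.4.13, II.4.21]{Jan}. Thus $k$, $W$ and $W\otimes W$ have no higher cohomology.

Define $V$ as the kernel of the trace:
\begin{equation}\label{trace_seq}
0\to V\to W\to k\to 0 .
\end{equation}
The space $W^M$ consists of scalars, which have trace zero. So the connecting map $k\to H^1(M,V)$ is an isomorphism. This gives (1), with $\gamma(g)=gw-w$ for any $w\in W$ of trace $1$.

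The coevaluation map splits (\ref{trace_seq}) after tensoring with $\St$, and hence after tensoring with $W$. So $W\otimes V$ is a summand of $W\otimes W$ and has no higher cohomology. The connecting map $H^1(M,V)\to H^2(M,V\otimes V)$ of the sequence
$$0\to V\otimes V\to W\otimes V\to V\to 0$$
is therefore an isomorphism. It sends $[\gamma]$ to $[\gamma\cup\gamma]$, because $d(w\otimes\gamma)=\gamma\cup\gamma$.

The same sequence shows that $Q\coloneqq H^1(M,V\otimes V)$ is finite-dimensional. Regard $Q$ as a trivial module, and let $0\to V\otimes V\to Z\to Q\to 0$ be the extension whose connecting map $Q\to H^1(M,V\otimes V)$ is the identity. Since $H^1(M,Q)=0$, we obtain (3) and the injectivity of $H^2(M,V\otimes V)\to H^2(M,Z)$. The latter gives (2).
\end{proof}

\subsection{Groups with prescribed Levi factors}
\label{s1.3}

\begin{theorem}\label{universal}
Let $X$ be an affine scheme of finite type over $k$ and $M$ a non-trivial split semisimple group over $k$. There exists a connected algebraic group $P_X$ over $k$ with the following properties.
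\begin{enumerate}
\item Its unipotent radical $R$ is defined and split over $k$ and has nilpotency class at most two, and $P_X/R=M$.
\item For every field extension $k'/k$, the $R(k')$-conjugacy classes of Levi factors of $(P_X)_{k'}$ are in bijection with $X(k')$, naturally in $k'$.
\end{enumerate}
\end{theorem}
\begin{proof}
By introducing new variables for monomials, we can define $X$ in an affine space by equations of degree at most two:
$$q_l(x)\coloneqq\sum_{i,j=0}^{n}c_{lij}x_ix_j=0,\qquad l=1,\ldots,m .$$
Here $x_1,\ldots,x_n$ are the coordinates and $x_0=1$. Take $V$, $Z$ and $\gamma$ from Lemma~\ref{square}, and define an equivariant bilinear map
$$b:V^{n+1}\times V^{n+1}\to Z^m,\qquad b(v,v')_l\coloneqq\sum_{i,j=0}^n c_{lij}\,v_i\otimes v'_j .$$
A bilinear map is a $2$-cocycle, so $b$ defines a central extension of $V^{n+1}$ by $Z^m$. Its semidirect product with $M$ is the variety $Z^m\times V^{n+1}\times M$ with multiplication
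$$(z,v,g)(z',v',g')=\bigl(z+gz'+b(v,gv'),\;v+gv',\;gg'\bigr).$$
Since $\gamma$ is a cocycle, the equation $v_0=\gamma(g)$ defines a closed subgroup $P_X$. As a variety it is $Z^m\times V^n\times M$, so it is smooth and connected. The kernel $R$ of its projection to $M$ is a central extension of $V^n$ by $Z^m$. This proves (1).

Now extend scalars to $k'$. We have $P_X/Z^m=V^n\rtimes M$. By Lemma~\ref{square}(1), each homomorphic section of $V^n\rtimes M\to M$ is conjugate under $V^n(k')$ to exactly one of the sections
$$\theta_x(g)=\bigl(x_1\gamma(g),\ldots,x_n\gamma(g),g\bigr),\qquad x\in (k')^n .$$
These are the branches at the first layer. Lift $\theta_x$ to the map
$$f_x:M\to P_X,\qquad f_x(g)=\bigl(0,(x_i\gamma(g))_{i=0}^n,g\bigr).$$
The multiplication formula gives $f_x^\sharp(g,h)_l=q_l(x)\,\gamma(g)\otimes g\gamma(h)$, that is,
$$\Obs(\theta_x)=\bigl(q_l(x)\,[\gamma\cup\gamma]\bigr)_{l=1}^m .$$
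By Lemmas~\ref{step} and \ref{square}, the section $\theta_x$ lifts if and only if $x\in X(k')$, and then the lift is unique up to $Z^m(k')$-conjugacy. Since $R(k')\to V^n(k')$ is surjective, this proves (2).
\end{proof}

Taking $X=\Spec k'$ answers the descent question.

\begin{cor}\label{no_descent}{\rm (Failure of Descent)}
For every finite field extension $k'\neq k$ of $k$ there is a connected algebraic group over $k$, with split unipotent radical and reductive quotient $\SL_2$, that has a Levi factor over $k'$ but none over $k$.
\end{cor}

In particular, $k$ may be finite and the degree of $k'$ may be prime to $p$. Notice also that $P_X$ is computed explicitly from the equations of $X$. Since Hilbert's tenth problem over $\bF_p(t)$ is undecidable \cite{Phe,Vid}, we get another corollary.

\begin{cor}{\rm (Undecidability)}
No algorithm decides whether a connected algebraic group over $\bF_p(t)$, with split unipotent radical and reductive quotient $\SL_2$, has a Levi factor.
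\end{cor}

\section{Levi factors for parahoric group schemes}
\label{c2}
Throughout this chapter $K$ is a henselian discretely valued field with valuation ring $\cO$, uniformiser $\pi$ and perfect residue field $k$ of characteristic $p>0$. The valuation $\omega$ is normalised by $\omega(\pi)=1$ and extended to the separable closure of $K$. Until Section~\ref{s2.5} we assume that $k$ is algebraically closed, so all finite separable extensions of $K$ are totally ramified.

\subsection{Traces}
\label{s2.1}
Let $K\subseteq K'\subseteq L$ be finite separable extensions and $e=[L:K']$. Let $\mathfrak D$ be the different of $L/K'$ and $\varpi$ a uniformiser of $L$. The valuation of the logarithmic different is
$$d(L/K')\coloneqq\omega(\mathfrak D)-(e-1)\,\omega(\varpi).$$
It is non-negative, and it is zero if and only if $p\nmid e$ \cite[III.6]{SeLF}. We stress that $\omega$ is normalised on $K$, not on $K'$.

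Suppose that $e\in\{2,3\}$ and write $\Tr=\Tr_{L/K'}$. We call an element $w\in L^\times$ with $\omega(w)\notin\omega(K'^\times)$ {\em balanced} if
$$\Tr(w)\in\pi w\,\cO_L\qquad\mbox{and}\qquad\Tr(w^{-1})\in\pi w^{-1}\cO_L .$$
For $e=2$ these two conditions are equivalent, since $\Tr(w^{-1})=\Tr(w)/N(w)$, where $N$ is the norm.

\begin{lemma}\label{traces}
Fix $r\in\omega(L^\times)\setminus\omega(K'^\times)$.
\begin{enumerate}
\item Suppose $p=e$. If $d(L/K')\geq1$, all elements of valuation $r$ are balanced. Otherwise none is.
\item Suppose $p\neq e$. Then the balanced elements of valuation $r$ form exactly one coset of $\cO_{K'}^\times(1+\pi\cO_L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Being balanced is preserved by inversion and by multiplication by $K'^\times$. It is also preserved by multiplication by $1+\pi\cO_L$, because the trace does not decrease valuations. As $e\leq 3$, we may assume that the elements $w$ of valuation $r$ are the uniformisers.

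(1) Let $\phi$ be the minimal polynomial of $w$ over $K'$. Then $d(L/K')$ is the valuation of $\phi'(w)/w^{e-1}$. This element equals
$$2-\frac{\Tr(w)}{w}\quad (e=2),\qquad\quad 3-2\,\frac{\Tr(w)}{w}+\frac{N(w)}{w^3}\,w\Tr(w^{-1})\quad (e=3).$$
In each sum the valuations of the non-zero terms are distinct modulo $\omega(K'^\times)$. Hence
$$d(L/K')=\min\bigl\{\omega(p),\ \omega(\Tr(w)/w),\ \omega(w\Tr(w^{-1}))\bigr\}.$$
The claim follows because $\omega(p)\geq 1$.

(2) The extension is tame, so we can choose $\varpi$ with $\varpi^e\in K'$. Then $\Tr(\varpi^{\pm1})=0$, so $\varpi$ is balanced. Let $w=\sum_{j=0}^{e-1}c_j\varpi^{j+1}$ be any balanced uniformiser, where $c_j\in\cO_{K'}$ and $c_0$ is a unit. We must show that $w\in c_0\varpi(1+\pi\cO_L)$.

Since $\Tr(w)=ec_{e-1}\varpi^e$, we have $c_{e-1}\varpi^{e-1}\in\pi\cO_L$. This settles the case $e=2$. For $e=3$ it lets us multiply $w$ by an element of $1+\pi\cO_L$ and assume that $c_2=0$. Then
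$\Tr(w^{-1})=-3c_0c_1/(c_0^3+c_1^3\varpi^3)$, so $c_1\varpi\in\pi\cO_L$.
\end{proof}

\subsection{Root groups}
\label{s2.2}
Let $G$ be a connected reductive group over $K$. It is quasi-split, since $k$ is algebraically closed. Let $S$ be a maximal split torus, $T$ its centraliser, $\Phi$ the relative root system and $U_a$ the root groups. A root $a$ is {\em multipliable} if $2a\in\Phi$, and {\em divisible} if $a/2\in\Phi$.

The simply connected cover of the derived group of $G$ is a product $\prod_i\Res_{K_i/K}H_i$, where $K_i/K$ is separable and $H_i$ is absolutely almost simple. The factors correspond to the irreducible components $\Phi_i$ of $\Phi$. Let $L_i/K_i$ be the splitting field of $H_i$ or, in type ${}^6D_4$, a cubic subextension of it. Put
$$e_i\coloneqq[L_i:K_i]\in\{1,2,3\},\qquad d_i\coloneqq d(L_i/K_i).$$
If $e_i=2$, then $\Phi_i$ has type $B_n$, $C_n$, $F_4$ or $BC_n$. If $e_i=3$, it has type $G_2$.

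Fix a Chevalley--Steinberg system. It provides an origin in the apartment of $S$, so the roots become functions on this apartment. Let $x$ be a point of the apartment and $\cG$ its parahoric group scheme, which is smooth and affine over $\cO$ with connected fibres. We denote by $P$ the special fibre of $\cG$ and by $M$ its reductive quotient. We use the following five facts from \cite[\S\S4.1--4.6 and Appendix]{BT}; see also \cite{KP}.

\smallskip
{\bf (F1)} The closures $\cS$, $\cT$, $\cU_a$ of $S$, $T$, $U_a$ in $\cG$ are smooth. Write $\sS$, $\sT$, $\sU_a$ for their special fibres. Then $\sS$ is a maximal torus of $P$ with centraliser $\sT$. Each $k$-point of the normaliser of $\sS$ lifts to an element of $\cG(\cO)$ normalising $S$. The multiplication map
$$\prod_{a<0}\sU_a\times\sT\times\prod_{a>0}\sU_a\to P,$$
with the products taken over the non-divisible roots, is an open immersion. Its image is {\em the big cell}. The roots of $M$ with respect to $\sS$ form a root subsystem $\Phi_x\subseteq\Phi$.

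\smallskip
{\bf (F2)} Let $a\in\Phi_i$ be neither multipliable nor divisible. Put $L_a=K_i$ if $\Phi_i$ is reduced and $a$ is long, and $L_a=L_i$ otherwise. There are parametrisations $x_{\pm a}:L_a\to U_{\pm a}(K)$ and a homomorphism $h_a:L_a^\times\to T(K)$ such that
\begin{equation}\label{sl2}
x_a(u)\,x_{-a}(u')=x_{-a}(u'/y)\,h_a(y)\,x_a(u/y)\quad\mbox{ if } y\coloneqq 1-uu'\neq0 .
\end{equation}
The scheme $\cU_a$ is the vector group of the $\cO$-lattice $I_a=\{u\in L_a\mid\omega(u)\geq-a(x)\}$. We have $a\in\Phi_x$ if and only if $a(x)\in\omega(L_a^\times)$.

\smallskip
{\bf (F3)} Let $a\in\Phi_i$ be multipliable. Put $L_a=L_i$ and $L_{2a}=K_i$, and let a bar denote the conjugation of $L_i/K_i$. The groups $U_{\pm a}(K)$ consist of elements $x_{\pm a}(u,v)$, where $u,v\in L_i$ and $v+\bar v=u\bar u$, multiplied by the rule
$$(u,v)(u',v')=(u+u',\,v+v'+\bar uu').$$
There is a homomorphism $h_a:L_a^\times\to T(K)$ such that, if $y\coloneqq1-\bar uu'+vv'\neq 0$,
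\begin{equation}\label{su3}
x_a(u,v)\,x_{-a}(u',v')=x_{-a}\Bigl(\frac{u'-uv'}{y},\frac{v'}{y}\Bigr)\,h_a(y)\,x_a\Bigl(\frac{u-\bar vu'}{\bar y},\frac{v}{y}\Bigr).
\end{equation}
This is a product of matrices in $\SU_3$: we have $h_a(y)=\mathrm{diag}(y,\bar y/y,1/\bar y)$ and
$$x_a(u,v)=\begin{pmatrix}1&-\bar u&-v\\0&1&u\\0&0&1\end{pmatrix},\qquad
x_{-a}(u,v)=\begin{pmatrix}1&0&0\\u&1&0\\-v&-\bar u&1\end{pmatrix}.$$

Choose $\iota\in L_i^\times$ of trace $0$, and $\lambda\in L_i$ of maximal valuation among the elements of trace $1$. By maximality, $\omega(\iota)$ and $\omega(\lambda)$ represent the two different cosets of $\omega(K_i^\times)$ in $\omega(L_i^\times)$. We have $a\in\Phi_x$ if and only if $2a(x)$ lies in the coset of $\omega(\lambda)$, and $2a\in\Phi_x$ if and only if it lies in the coset of $\omega(\iota)$.

The group $\cU_a(\cO)$ is given by $\omega(v)\geq-2a(x)$. The map $(u,z)\mapsto x_a(u,\lambda u\bar u+\iota z)$ identifies the scheme $\cU_a$ with the affine space of the lattice $I_a\times I_{2a}$, where
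$$I_a=\{u\in L_i\mid\omega(\lambda u\bar u)\geq-2a(x)\},\qquad I_{2a}=\{z\in K_i\mid\omega(\iota z)\geq-2a(x)\}.$$
Consequently, two points $x_a(u,v)$ and $x_a(u',v')$ of $\cU_a(\cO)$ have the same reduction if and only if
\begin{equation}\label{congr}
u-u'\in\pi I_a\qquad\mbox{and}\qquad\omega(v-v')\geq1-2a(x).
\end{equation}
We parametrise the divisible root groups by $x_{2a}(z)=x_a(0,\iota z)$ and $x_{-2a}(z)=x_{-a}(0,-z/\iota)$. Then (\ref{sl2}) holds for the root $2a$, with $h_{2a}$ the restriction of $h_a$.

\smallskip
{\bf (F4)} Let $a$ be any root. The map $h_a$ extends to a homomorphism $\Res_{\cO_{L_a}/\cO}\bG_m\to\cT$ that sends $\bG_m$ into $\cS$. The $a$-weight space of $\Lie(P)$ is $\fp_a=I_a/\pi I_a$. It is free of rank one over the local $k$-algebra $A_a\coloneqq\cO_{L_a}/\pi\cO_{L_a}$. If $a\in\Phi_x$, the map from $\sU_a$ onto the root group of $M$ is given by the image of the coordinate $u$ in $\fp_a\otimes_{A_a}k$.

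\smallskip
{\bf (F5)} Suppose that $\Phi_i$ is reduced, $e_i>1$, and $a,b\in\Phi_i$ are short roots such that $c=a-b$ is a long root. The parametrisations can be chosen so that
$$[x_a(u),x_{-b}(u')]=x_c\bigl(\pm\Tr(uu')\bigr),\qquad[x_{-a}(u),x_{b}(u')]=x_{-c}\bigl(\pm\Tr(uu')\bigr),$$
where $\Tr=\Tr_{L_i/K_i}$. Indeed, for an absolute root $\alpha$ above $a$ there is exactly one absolute root $\beta$ above $b$ such that $\alpha-\beta$ is a root, and one uses $\pm\alpha$ and $\pm\beta$ to define $x_{\pm a}$ and $x_{\pm b}$.

\smallskip
A subset $\Psi\subseteq\Phi$ is {\em closed} if $a,b\in\Psi$ and $a+b\in\Phi$ imply $a+b\in\Psi$, the case $a=b$ included. Fix a base $\Delta$ of $\Phi_x$. We call a pair of distinct roots $a,b\in\Delta$ {\em critical} if $a-b\in\Phi$.

\begin{lemma}\label{critical}
\begin{enumerate}
\item If distinct roots $a,b\in\Delta$ do not form a critical pair, then $U_a$ commutes with $U_{-b}$.
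\item Each $\Phi_i$ contains at most one critical pair $\{a,b\}$. If it contains one, then we are in the situation of (F5), and $(a-b)(x)\notin\omega(K_i^\times)$.
\item The set $\Phi_x\cap\Phi_i$ fails to be closed if and only if $\Delta\cap\Phi_i$ contains a critical pair or a multipliable root.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $a,b\in\Phi_i$. The commutator lies in the group generated by the $U_{ma-nb}$ with $m,n\geq1$. Since $(a,b)\leq0$, we have
$$|ma-nb|^2\geq m^2|a|^2+n^2|b|^2 .$$
Squared lengths in $\Phi_i$ differ by a factor of at most $4$. So $ma-nb$ can be a root only for $m=n=1$.

(2) Let $\{a,b\}\subseteq\Phi_i$ be critical. As $\Delta$ is a base, no multiple of $a-b$ lies in $\Phi_x$. By (F2) this excludes $e_i=1$.

Suppose that $\Phi_i$ has type $BC_n$, with multipliable roots $\pm\varepsilon_j$. The inequality above leaves two possibilities. In the first, $a$ and $b$ are both multipliable. Then $2(a-b)(x)\in\omega(K_i^\times)=2\omega(L_i^\times)$ by (F3), so $a-b\in\Phi_x$. In the second, both have the form $\pm\varepsilon_j\pm\varepsilon_l$ and $a-b$ is divisible. Then $(a-b)(x)\in\omega(L_i^\times)$, so $a-b$ or $(a-b)/2$ lies in $\Phi_x$. Both are contradictions. Hence $\Phi_i$ is reduced. The inequality shows that $a,b$ are short and $a-b$ is long, and (F2) gives $(a-b)(x)\notin\omega(K_i^\times)$.

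It remains to prove uniqueness. The affine roots are the functions $a+r$ with $r\in\omega(L_a^\times)$. They have a base whose gradients are the simple roots of $\Phi_i$ and $-\vartheta$, where $\vartheta$ is the highest short root. Up to the Weyl group, $\Delta\cap\Phi_i$ is a subset of these gradients. The difference of two simple roots is not a root, and there is exactly one simple root $a$ with $a+\vartheta\in\Phi_i$. In Bourbaki's numbering it is $\alpha_n$ for $B_n$, $\alpha_1$ for $C_n$, $\alpha_3$ for $F_4$ and $\alpha_1$ for $G_2$.

(3) A critical pair violates closedness, since $a-b\notin\Phi_x$. So does a multipliable root $a\in\Phi_x$, since $2a\notin\Phi_x$. Now suppose that $\Delta\cap\Phi_i$ contains neither.

If $\Phi_i$ is reduced, consider the complex Lie algebra with root system $\Phi_i$. Its root vectors for $\pm(\Delta\cap\Phi_i)$, suitably scaled, satisfy the Serre relations. They therefore generate a subalgebra with root system $\Phi_x\cap\Phi_i$, and this set is closed.

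If $\Phi_i$ is not reduced, then $\Phi_x\cap\Phi_i$ contains no multipliable root, as each of its roots is conjugate to a simple one. Let $c\in\Phi$ be a sum of two of its elements. Then $c$ is not multipliable and $c(x)\in\omega(L_i^\times)$. Thus $c$ or $c/2$ lies in $\Phi_x$, and the latter is excluded.
\end{proof}

\subsection{Lifts in rank one}
\label{s2.3}
Let $a\in\Phi_x$. By {\em a lift of $a$} we mean a closed subgroup of $P$ that is normalised by $\sS$ and maps isomorphically onto the $a$-root group of $M$. By {\em a generating line} we mean a $k$-line in $\fp_a$ that generates it as an $A_a$-module.

\begin{lemma}\label{lifts}
Let $a\in\Phi_x\cap\Phi_i$. The tangent line of a lift of $a$ is a generating line. Conversely, let $\ell$ be a generating line.
\begin{enumerate}
\item If $a$ is not multipliable or $p\neq2$, exactly one lift has tangent line $\ell$.
\item Suppose that $a$ is multipliable and $p=2$. If $d_i<1$, then $a$ has no lifts. If $d_i\geq1$, the lifts with tangent line $\ell$ form a torsor under $\Hom_k(\ell\otimes\ell,\fp_{2a})$.
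\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sS$ act on $\bG_a$ through the character $a$. A lift is the image of an equivariant homomorphism $f:\bG_a\to P$. The preimage of the big cell is an $\sS$-stable open neighbourhood of $0$, so it is all of $\bG_a$. Comparing weights in the coordinates of the big cell, we see that $f$ is the reduction of
$$t\mapsto x_a(tu)\qquad\mbox{or, for multipliable $a$,}\qquad t\mapsto x_a(tu,t^2v)\qquad(t\in\cO).$$
By (F4), such a map projects isomorphically onto the root group of $M$ if and only if $u$ generates $I_a$ over $\cO_{L_a}$. Its tangent line is spanned by the image of $u$. A map of the first kind is always a homomorphism.

Consider a map of the second kind, with $u$ a generator. By (F3) we have $\omega(v)=-2a(x)$. The obstruction cocycle is
$$f^\sharp(t,s)=f(t)f(s)f(t+s)^{-1}=x_a\bigl(0,\,ts(\bar v-v)\bigr).$$
By (\ref{congr}), the reduction of $f$ is a homomorphism if and only if
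\begin{equation}\label{vbar}
\bar v/v\in1+\pi\cO_{L_i}.
\end{equation}
If $p\neq2$, this says that $v\equiv u\bar u/2$ modulo $\pi v$. So it gives exactly one lift for each line.

Let $p=2$. The element $w=v/\iota$ has valuation outside $\omega(K_i^\times)$, and $\Tr(w)/w=1-\bar v/v$. Hence (\ref{vbar}) says that $w$ is balanced. By Lemma~\ref{traces}(1), this holds for no $v$ if $d_i<1$ and for all $v$ if $d_i\geq1$. In the latter case, parametrise each lift equivariantly by its tangent line $\ell$. Varying $v$ multiplies the parametrisation by an arbitrary homogeneous quadratic map from $\ell$ to $\sU_{2a}=\fp_{2a}$.
\end{proof}

Let $M_a$ be the subgroup of $M$ generated by $\sS$ and the root groups for $\pm a$.

\begin{lemma}\label{rank_one}
For each lift $E$ of $a\in\Phi_x$ there is a unique closed subgroup $F(E)$ of $P$ that contains $\sS$ and $E$ and maps isomorphically onto $M_a$. Let $E^-$ be its root group for $-a$. If $a$ is not multipliable and $E$ is given by $x_a(tu)$, then $E^-$ is given by $x_{-a}(t/u)$.
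\end{lemma}
\begin{proof}
Let $f$ be as in the previous proof. Define $f^-$ as the reduction of
$$s\mapsto x_{-a}(s/u)\qquad\mbox{or, for multipliable $a$,}\qquad s\mapsto x_{-a}(su/v,\,s^2/v).$$
The second formula makes sense because $\Tr(1/v)=u\bar u/(v\bar v)$. Moreover, $1/v$ has valuation $2a(x)$ and satisfies (\ref{vbar}). So in both cases the image $E^-$ of $f^-$ is a lift of $-a$. We claim that for $t,s\in k$ with $ts\neq1$,
\begin{equation}\label{cell}
f(t)\,f^-(s)\in f^-\Bigl(\frac{s}{1-ts}\Bigr)\;\sS(k)\;f\Bigl(\frac{t}{1-ts}\Bigr).
\end{equation}
In the first case this is (\ref{sl2}). In the second case lift $t,s$ to $\cO$ and put $\eta=\bar v/v$. The right-hand side of (\ref{su3}) becomes
$$x_{-a}\Bigl(\frac{s(1-ts)}{y}\,\frac uv,\ \frac{s^2}{y}\,\frac1v\Bigr)\;h_a(y)\;x_a\Bigl(\frac{t(1-\eta ts)}{\bar y}\,u,\ \frac{t^2}{y}\,v\Bigr),$$
where $y=1-(1+\eta)ts+t^2s^2$. Modulo $\pi$ we have $\eta\equiv1$ and $y\equiv\bar y\equiv(1-ts)^2$. Now (\ref{cell}) follows from (\ref{congr}) and (F4).

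The subvariety $E^-\sS E$ maps isomorphically onto the big cell of $M_a$. By (\ref{cell}), it contains the product of a general pair of its points. So the inverse map is a rational homomorphism from $M_a$ to $P$. A rational homomorphism from a connected group extends to a homomorphism \cite[Theorem 3]{Ros}. Its image is the required subgroup.

For uniqueness, let $F_1$ and $F_2$ be two such subgroups and fix $1\neq g\in E(k)$. The $(-a)$-root group of $F_j$ is a lift, so it lies in $\sU_{-a}$. It contains non-trivial elements $g_j,g'_j$ such that $n_j=g_jgg_j'$ normalises $\sS$ and induces the reflection in $a$. Then
$$n_2n_1^{-1}=(g_2g_1^{-1})\cdot n_1\bigl((g'_1)^{-1}g'_2\bigr)n_1^{-1}$$
lies both in $\sT$ and in $\sU_{-a}\sU_a$. By (F1), $g_1=g_2$. The $(-a)$-root group of $F_j$ is the closure of the $\sS$-orbit of $g_j$, so $F_1=F_2$.
\end{proof}

\subsection{Algebraically closed residue fields}
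\label{s2.4}
We assemble the groups $F(E)$ with a theorem of Steinberg \cite[Theorem 5.4]{Ste} (see also \cite[Theorem C.2.29]{CGP}), which reads as follows. Let $\sS$ be a torus in a linear algebraic group over an algebraically closed field, and $\Delta$ a linearly independent set of its characters. For each $a\in\Delta$ let $F_a$ be a connected reductive subgroup with maximal torus $\sS$ and roots $\pm a$. Suppose that the $a$-root group of $F_a$ commutes with the $(-b)$-root group of $F_b$ whenever $a\neq b$. Then $\sS$ and the $F_a$ generate a connected reductive group with maximal torus $\sS$ and base $\Delta$.

If $E_a$ is a lift of a non-multipliable root $a$, we write $u_a$ for a generator of $I_a$ such that $E_a$ is given by $x_a(tu_a)$. It is unique up to $\cO^\times(1+\pi\cO_{L_a})$. For a critical pair we use the parametrisations from (F5).

\begin{prop}\label{classify}
Taking the simple root groups is a bijection from the Levi factors of $P$ containing $\sS$ to the families of lifts $(E_a)_{a\in\Delta}$ such that $u_a/u_b$ is balanced for every critical pair $\{a,b\}$.
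\end{prop}
\begin{proof}
Let $(E_a)$ be any family of lifts and $\{a,b\}\subseteq\Phi_i$ a critical pair. Put $c=a-b$ and $w=u_a/u_b$. Then $\omega(w)=-c(x)\notin\omega(K_i^\times)$. By (F5) and Lemma~\ref{rank_one}, the commutators of $E_a$ with $E_b^-$ and of $E_a^-$ with $E_b$ are the reductions of
$$x_c\bigl(\pm ts\Tr(w)\bigr)\qquad\mbox{and}\qquad x_{-c}\bigl(\pm ts\Tr(w^{-1})\bigr).$$
They vanish if and only if $\Tr(w)\in\pi I_c$ and $\Tr(w^{-1})\in\pi I_{-c}$, that is, if and only if $w$ is balanced. Together with Lemma~\ref{critical}(1), this shows that the condition in the proposition holds exactly when $E_a$ commutes with $E_b^-$ for all distinct $a,b\in\Delta$.

Let $F\supseteq\sS$ be a Levi factor with simple root groups $E_a$. By the uniqueness in Lemma~\ref{rank_one}, it is generated by $\sS$ and the $F(E_a)$. Its root groups $E_a$ and $E_b^-$ commute for $a\neq b$, as in any reductive group. So our map is well defined and injective.

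Conversely, suppose that the family satisfies the condition. By Steinberg's theorem, $\sS$ and the $F(E_a)$ generate a reductive group $F$ with maximal torus $\sS$ and base $\Delta$. The map $F\to M$ is surjective. The Lie algebra of its kernel has neither the weight $0$ nor a weight in $\Delta$. Since its set of weights is stable under the Weyl group of $F$, it is zero. The kernel is thus \'etale, hence central, hence contained in $\sS$, hence trivial.
\end{proof}

We call the component $\Phi_i$ {\em obstructed at $x$} if
$$\Phi_x\cap\Phi_i\ \mbox{ is not closed}\qquad\mbox{and}\qquad 0<d_i<1 .$$

\begin{cor}\label{geometric}
If $k$ is algebraically closed, $P$ has a Levi factor if and only if no component is obstructed at $x$.
\end{cor}
\begin{proof}
A Levi factor contains a maximal torus of $P$, so it has a conjugate containing $\sS$. Hence we can apply Proposition~\ref{classify}, one component at a time.

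If $\Phi_x\cap\Phi_i$ is closed, then by Lemmas~\ref{critical}(3) and \ref{lifts}(1) lifts exist and there is no condition on them. If $d_i=0$, then $p\nmid e_i$, so lifts exist again. There is at most one critical pair, and Lemma~\ref{traces}(2) allows us to choose $u_a/u_b$ balanced.

In the remaining case $p=e_i$, and $\Delta\cap\Phi_i$ contains a multipliable root or a critical pair. By Lemma~\ref{lifts}(2) or Lemma~\ref{traces}(1) respectively, suitable lifts exist if and only if $d_i\geq1$.
\end{proof}

\subsection{Perfect residue fields}
\label{s2.5}
Now let $k$ be any perfect field of characteristic $p$. Let $K^\ur$ be the maximal unramified extension of $K$, with residue field $\bar k$, and $\Gamma=\Gal(K^\ur/K)=\Gal(\bar k/k)$. Let $G$ be a connected reductive group over $K$ and $x$ a point of its building. The formation of the parahoric group scheme $\cG$ commutes with passage to $K^\ur$. There is a $K$-torus $S$ that becomes a maximal split torus over $K^\ur$ and whose apartment contains $x$ \cite[\S5.1]{BT}. We apply the notation of the preceding sections to $G$ and $S$ over $K^\ur$. The groups $P$, $M$, $\sS$ and $\sT$ are then defined over $k$.

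\begin{theorem}\label{main}
Let $G$ be a connected reductive group over a henselian discretely valued field with perfect residue field $k$ of characteristic $p>0$. Let $P$ be the special fibre of the parahoric group scheme of a point $x$ of the building of $G$. The following statements are equivalent:
\begin{enumerate}
\item $P$ has a Levi factor over $k$.
\item $P$ has a Levi factor over $\bar k$.
\item For each irreducible component $\Phi_i$ of the relative root system of $G$ over $K^\ur$, either $\Phi_x\cap\Phi_i$ is closed, or $d_i=0$, or $d_i\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{geometric}, it remains to deduce (1) from (2) and (3). Let $Y$ be the set of Levi factors of $P_{\bar k}$ containing $\sS$. It is non-empty, and $\Gamma$ acts on it continuously. We need a fixed point. We use repeatedly that a connected commutative unipotent group over the perfect field $k$ is split, so its Galois cohomology vanishes in positive degrees.

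We first twist the action so that it preserves $\Delta$. The group $N=N_P(\sS)/\sS$ is an extension of the Weyl group $W$ of $M$ by the connected commutative unipotent group $C=\sT/\sS$, and $N(\bar k)$ acts on $Y$ by conjugation. For $\sigma\in\Gamma$ define $w_\sigma\in W(\bar k)$ by $w_\sigma\sigma(\Delta)=\Delta$. This is a continuous cocycle. The obstruction to lifting it to $N$ lies in the second Galois cohomology of a twisted form of $C$ \cite[I.5.6]{SeGC}. So it lifts to a cocycle $n_\sigma\in N(\bar k)$, and
$$\sigma\ast F\coloneqq n_\sigma\,\sigma(F)\,n_\sigma^{-1}$$
is a continuous action of $\Gamma$ on $Y$. It carries the simple root groups of $F$ to those of $\sigma\ast F$.

Next we find a fixed family of tangent lines. The field $L_a$ is the algebra of $T$-equivariant endomorphisms of the $a$-weight space of $\Lie(G)\otimes K^\ur$. By (F1), $n_\sigma$ is represented by an integral point of $\cG$ normalising $S$, and hence $T$. It follows that the twisted action permutes the subalgebras $A_a\subseteq\End_{\bar k}(\fp_a)$, $a\in\Delta$. Since $\sS$ acts on each $\fp_a$ by scalars, we obtain a semilinear action of $\Gamma$ on $A=\prod_{a\in\Delta}A_a$. If $J$ is the radical of $A$, this makes $1+J$ into a connected commutative unipotent group over $k$. The families $(\ell_a)_{a\in\Delta}$ of generating lines form a torsor under $1+J$, compatibly with the twisted action.

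Let $Y'$ be the set of those families that are tangent to members of $Y$. It is stable under the twisted action. By Proposition~\ref{classify} and Lemmas~\ref{traces} and \ref{lifts}, the only conditions defining $Y'$ come from the critical pairs $\{a,b\}\subseteq\Phi_i$ with $d_i=0$. Moreover, $Y'$ is a single orbit of the subgroup
$$D=\bigl\{(t_a)\in1+J\ \big|\ t_a/t_b\in\cO_{K_i}/\pi\cO_{K_i}\mbox{ for all such pairs}\bigr\}.$$
This subgroup is closed, and it is connected because distinct critical pairs are disjoint. It is the stabiliser of $Y'$, so it is defined over $k$. Since $H^1(k,D)=0$, some family $(\ell_a)\in Y'$ is fixed.

If $p\neq2$, exactly one member of $Y$ has these tangent lines. If $p=2$, such members form a torsor under the vector space
$$\bigoplus_{a\in\Delta\ \mathrm{multipliable}}\Hom_{\bar k}(\ell_a\otimes\ell_a,\fp_{2a})$$
by Lemma~\ref{lifts}(2), since no multipliable root belongs to a critical pair. The torus $\sS$ acts trivially on this space, so the twisted action on it is well defined and semilinear. By Hilbert's Theorem 90 the torsor has a fixed point. In either case we get $F\in Y$ with $\sigma\ast F=F$ for all $\sigma$.

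Finally, we untwist. The group $F$ contains representatives of all elements of $W(\bar k)$, so its orbits under $N(\bar k)$ and $C(\bar k)$ coincide. As $\sigma(F)=n_\sigma^{-1}Fn_\sigma$, this orbit is stable under the original action of $\Gamma$. Because $C$ is commutative, all points of the orbit have the same stabiliser $C'$ in $C(\bar k)$. It is closed and $\Gamma$-stable. Thus the orbit is a torsor under the connected unipotent $k$-group $C/C'$, and it has a fixed point.
\end{proof}

Since $d_i>0$ forces $p=e_i$, the theorem gives the following corollaries.

\begin{cor}{\rm (Existence)}
The special fibre of every parahoric group scheme of $G$ has a Levi factor over $k$ in each of the following cases: $p\geq5$; $p=3$ and $G$ has no factor of type ${}^3D_4$ or ${}^6D_4$ over $K^\ur$; $G$ splits over a tamely ramified extension.
\end{cor}

\begin{cor}{\rm (Non-Existence)}
Each of the following quasi-split groups has a parahoric group scheme whose special fibre has no Levi factor, even over $\bar k$:
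\begin{enumerate}
\item $\SU_n$ over $\bQ_2$, split by $\bQ_2(\sqrt{-1})$, for any $n\geq3$;
\item the simply connected group of type ${}^3D_4$ over $\bQ_3$, split by the cubic subfield of $\bQ_3(\zeta_9)$.
\end{enumerate}
\end{cor}
\begin{proof}
The differents have valuations $1$ and $4/3$, so $d_1=1/2$ and $d_1=2/3$ respectively. The splitting fields are totally ramified, so the apartments over $K$ remain apartments over $K^\ur$. For $\SU_n$ with $n$ odd, choose $x$ such that $\Phi_x$ contains a multipliable root. In the other cases choose $x$ where the two simple affine roots singled out in the proof of Lemma~\ref{critical}(2) vanish. Then $\Phi_x$ is not closed.
\end{proof}

\subsection{Comparison with the tame case}
\label{s2.6}
If $G$ splits over $K^\ur$, then $A_a=\bar k$ for all $a$, and Proposition~\ref{classify} gives a unique Levi factor containing $\sS$. This agrees with \cite{M10}. At a tame critical pair, the obstruction selects one coset of branches. In the wild case its vanishing does not depend on the branch: all branches survive if $d_i\geq1$ and none survives if $d_i<1$. For instance, if $\bQ_2(\sqrt{-1})$ is replaced by $\bQ_2(\sqrt2)$ in the last corollary, then $d_1=1$ and all special fibres have Levi factors.

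In equal characteristic the wild obstruction always reappears further from the special fibre.

\begin{cor}
Let $K=k((t))$ and $n\geq1$. The jet group $\Res_{(\cO/t^n)/k}(\cG\otimes\cO/t^n)$ has a Levi factor if and only if there is no component such that $\Phi_x\cap\Phi_i$ is not closed and $0<d_i<n$.
\end{cor}
\begin{proof}
The field $K$ is separable and totally ramified of degree $n$ over $K_0=k((t^n+t^{n+1}))$. The Weil restriction of $\cG$ to $\cO_{K_0}$ is the parahoric group scheme of $\Res_{K/K_0}G$ at $x$ \cite[\S4]{HR}, and its special fibre is the jet group. The root systems $\Phi$ and $\Phi_x$ are unchanged, while normalising $\omega$ on $K_0$ divides each $d_i$ by $n$. Now apply Theorem~\ref{main}.
\end{proof}

Our arguments use the connectedness of $P$, through its root groups. The full stabiliser of $x$ also has a smooth model, whose special fibre may be disconnected.

{\bf Question:} When does the special fibre of this model have a Levi factor?

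\end{document}
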